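\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\oC}{\mathbb{C}}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oT}{\mathbb{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}

\title{An Elementary Derivation of the K\"ahler Potential\\ of Deformed Instanton Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bielawski, Borchard and Cherkis obtained the metrics on Taub-NUT deformations of noncommutative instanton moduli spaces as generalised Legendre transforms of an integral over spectral curves. We prove this directly from Nahm's equations, using linear algebra and the residue theorem.
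\end{abstract}

The bow varieties \cite{Che} with one edge, $r$ rank one jumps and constant rank $k$ carry hyperk\"ahler metrics which deform those on the moduli spaces of $U(r)$ instantons on noncommutative $\oR^4$. The main result of Bielawski, Borchard and Cherkis \cite[Section~3.3]{BBC} expresses these metrics through the generalised Legendre transform \cite{LR}. Their proof translates solutions of Nahm's equations into line bundles on spectral curves and back, by means of \cite{Beau,HM} and a factorisation theorem for matrix polynomials. It then describes the fibres of the twistor space using \cite{Don,Hurt}, and applies a general theorem of Bielawski \cite[Theorem~7.5]{Bie}.

The proof given here (Theorem~\ref{main}) uses none of these results and assumes only the hyperk\"ahler quotient construction. On each spectral curve we write down a function $h$ in terms of eigenvectors. A change of basis shows that $\frac12\log h$ and the eigenvalues are Darboux coordinates. The contour of integration is a branch cut of $\log h$, so a single residue computation gives the constraints, the complex coordinates and the K\"ahler potential. We also prove two statements for which \cite{BBC} gives no separate argument: the equations of the transform determine the curves locally, and the generic points, at which the formula applies, are dense. The second is proved in Section~\ref{dense} and is not needed for Theorem~\ref{main}. We do not discuss the asymptotic metrics of \cite[Section~4]{BBC}.

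The closest earlier arguments are Houghton's for monopoles \cite{Hou}, which builds on \cite{ES,IR}, and its extension in \cite{Bie}. From them we take the idea of cutting the curve to make a logarithm single-valued, and the change of variables \eqref{U}. Our function $h$ plays the role of the section $s/\overline{\sigma^\ast s}$ of \cite{BBC}.

\section{Spectral curves and contours}\label{curves}

Let $(\zeta,\eta)$ be the usual coordinates on $\oT={\rm T}\mathbb{P}^1$ and let $\sigma(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$. For a function or form $\xi$ we put $\xi^\dagger=\overline{\sigma^\ast\xi}$, transposing as well if $\xi$ is a matrix. A \emph{real spectral curve} is a $\sigma$-invariant curve $S\subset\oT$ with equation
\[
P(\zeta,\eta)=\eta^k+\sum_{j=1}^k w_j(\zeta)\eta^{k-j}=0,\qquad w_j(\zeta)=\sum_{a=0}^{2j}w_{ja}\zeta^a,\qquad w_{j,2j-a}=(-1)^{j+a}\,\overline{w_{ja}}.
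\]
In this section $S$ has $k$ distinct points over $\zeta=0$. It is therefore reduced, but it may be singular. We write $\Res_0$ and $\Res_\infty$ for the sums of residues at the points over $0$ and over $\infty$.

A real variation $\delta P$ defines the $1$-form
\[
\kappa=\delta\eta\,\frac{d\zeta}{\zeta^2}=-\frac{\delta P}{\partial_\eta P}\,\frac{d\zeta}{\zeta^2},\qquad \kappa^\dagger=-\kappa,
\]
which is holomorphic on the smooth part of $S$ over $\oC^\ast$. If a chain $\gamma$ in this part moves with the curve, then
\begin{equation}\label{vary}
\delta\int_\gamma\frac{\eta}{\zeta^2}\,d\zeta=\int_\gamma\kappa+\Bigl[\frac{\eta\,\delta\zeta}{\zeta^2}\Bigr]_{\partial\gamma}.
\end{equation}

Let $h$ be a function on $S\setminus\{\zeta=\infty\}$ with finitely many zeros and poles, all at smooth points over $\oC^\ast$. Assume that near every other point $h$ is the restriction of a nonvanishing holomorphic function of $(\zeta,\eta)$, and that
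\begin{equation}\label{real}
hh^\dagger=\pm e^{-2\ell\eta/\zeta}\qquad\text{for some }\ell\in\oR.
\end{equation}
We associate a contour to $h$. The function $\rho=\eta\bar\zeta/(1+|\zeta|^2)$ satisfies $\rho+\rho^\dagger=\eta/\zeta$. Hence $G=h^2e^{4\ell\rho}$ satisfies $GG^\dagger=1$, so that $G$ extends smoothly over $\infty$ and $\arg G$ is $\sigma$-invariant. Choose a regular value $\varphi$ of $\arg G$ which is not attained at a singular point or over $0,\infty$. On the complement of the level curve $\Gamma=\{\arg G=\varphi\}$, let $\Log G$ be the logarithm with imaginary part in $(\varphi,\varphi+2\pi)$. Orient $\Gamma$ so that this imaginary part is larger on the left bank, and put
\[
\gamma=\tfrac12\Gamma,\qquad \chi=\tfrac14\Log G-\ell\rho .
\]
Then $\partial\gamma$ is the divisor $(h)$, and $\sigma_\ast\gamma=-\gamma$. The function $\chi$ is a holomorphic branch of $\frac14\log h^2$, and $\chi+\chi^\dagger=-\ell\eta/\zeta$. In particular, $\chi$ is meromorphic over $\infty$.

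\begin{Proposition}\label{residue}
For every real variation of $S$,
\[
\frac12\int_\gamma\kappa-\ell\,\delta\Res_0\frac{\eta^2}{2\zeta^3}\,d\zeta=2\re\Res_0\chi\kappa .
\]
\end{Proposition}

\begin{proof}
Apply the residue theorem to $\chi\kappa$ on the normalisation of $S$, cut along $\Gamma$. The singularities at the ends of $\Gamma$ are logarithmic and contribute nothing. Nor does a singular point of $S$: the sum of $\chi\,\delta P/\partial_\eta P$ over the sheets through it equals $\frac1{2\pi\ii}\oint\chi\,\delta P\,d\eta/P$, which is holomorphic in $\zeta$. Since $\chi$ jumps by $2\pi\ii/4$ across $\Gamma$, we obtain
\[
\frac12\int_\gamma\kappa=\Res_0\chi\kappa+\Res_\infty\chi\kappa .
\]
Moreover,
\[
\overline{\Res_\infty\chi\kappa}=\Res_0\chi^\dagger\kappa^\dagger=\Res_0\chi\kappa+\ell\,\delta\Res_0\frac{\eta^2}{2\zeta^3}\,d\zeta .
\]
The last residue is half the coefficient of $\zeta^2$ in $w_1^2-2w_2$, which is real.
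\end{proof}

\section{Rank one modifications of matrices}

Let $T_\pm$ be $k\times k$ matrices with
\[
T_--T_+=IJ+c,
\]
where $I$ is a column, $J$ a row and $c$ a scalar. We shall use the familiar identities for the adjugate
\begin{equation}\label{adj}
\det(X-IJ)=\det X-J\adj(X)I,\qquad J\adj(X-IJ)=J\adj X .
\end{equation}
The second follows from the first and from $JX^{-1}(X-IJ)=(1-JX^{-1}I)J$.

Suppose first that the data are polynomials in $\zeta$, and let $S_\pm$ be the curves $P_\pm=\det(\eta-T_\pm)=0$. A \emph{node} is a pair of points $p=(\zeta,\eta)\in S_+$, $p'=(\zeta,\eta+c(\zeta))\in S_-$. It is \emph{transversal} if $S_-$ and the translate of $S_+$ by $c$ have intersection multiplicity one at $p'$.

\begin{Proposition}\label{nodes}
Suppose that all nodes are transversal. Then the eigenspaces of $T_\pm$ are one-dimensional, and locally on $S_\pm$ there are nonvanishing right and left eigenvectors $\psi$, $\phi$ which are holomorphic in $(\zeta,\eta)$. The functions $J\psi$ and $\phi I$ vanish only at nodes. At a node exactly one of them vanishes, its zero is simple, and it is the same one at $p$ and at $p'$.
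\end{Proposition}

\begin{proof}
Let $M=\adj(\eta-T_+)$. By \eqref{adj}, $JMI=-P_-(\zeta,\eta+c)$ on $S_+$, and this function has simple zeros at the nodes and no others. Thus $M\ne0$ away from the nodes. At a node $M\neq0$ too, because $\tr\bigl(M\,d(\eta-T_+)\bigr)=dP_+\ne0$. So $M$ has rank one on $S_+$, and locally $M=\psi\phi$, where $\psi$ is a column of $M$ and $\phi$ a multiple of a row. Now $JMI=(J\psi)(\phi I)$ gives the claims on $S_+$, and $S_-$ is treated in the same way. Finally, if $J\psi=0$ at $p$, then $T_-\psi=(\eta+c)\psi$, so $\psi$ is also the eigenvector at $p'$. The same holds for $\phi$ if $\phi I=0$.
\end{proof}

The \emph{sign} of a node is $\epsilon=1$ if $\phi I=0$ there, and $\epsilon=-1$ if $J\psi=0$.

Suppose next that $c$ is constant, while $T_\pm$, $I$, $J$ and two invertible matrices $\Psi_\pm$ depend smoothly on some parameters. Consider the $1$-forms
\begin{equation}\label{theta}
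\lambda_\pm=\tr\bigl(\Psi_\pm^{-1}T_\pm\,d\Psi_\pm\bigr),\qquad \theta=\lambda_+-\lambda_--(dJ)I .
\end{equation}
A change of basis $(T_\pm,\Psi_\pm,I,J)\mapsto(gT_\pm g^{-1},g\Psi_\pm,gI,Jg^{-1})$ adds to $\theta$ the closed form
\begin{equation}\label{gauge}
\tr\bigl((T_+-T_-+IJ)g^{-1}dg\bigr)=-c\,d\log\det g .
\end{equation}

\begin{Proposition}\label{local}
Suppose that $T_+$ and $T_--c$ have simple and disjoint spectra, and that the columns $\psi^\pm_b$ of $\Psi_\pm$ are eigenvectors of $T_\pm$ with eigenvalues $\eta_b^\pm$. Then, up to a closed form,
\[
\theta=\sum_b\eta_b^+\,d\log J\psi_b^+-\sum_b\eta_b^-\,d\log J\psi_b^-+\tau(\eta^+)-\tau(\eta^-),
\]
where $\tau$ is a fixed $1$-form on the space of $k$-tuples of distinct numbers.
\end{Proposition}

\begin{proof}
Identify $\oC^k$ with the polynomials of degree less than $k$ in a variable $x$, and put
\[
gv=J\adj(x-T_+)v=J\adj(x+c-T_-)v .
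\]
The two expressions agree by \eqref{adj}. Let $L(\eta)$ be the invertible matrix whose $b$-th column is $\prod_{e\ne b}(x-\eta_e)$, and let $C$ be the constant matrix of the substitution $x\mapsto x+c$. Then
\[
g\Psi_+=L(\eta^+)\diag(J\psi_b^+),\qquad g\Psi_-=C\,L(\eta^-)\diag(J\psi_b^-).
\]
Since the spectra are disjoint, $J\psi^\pm_b\ne0$, so $g$ is a change of basis. The coefficient of $x^{k-1}$ in $gv$ is $Jv$, so $J$ is constant in the new basis. Substituting in \eqref{theta} gives the claim with $\tau(\eta)=\tr\bigl(\diag(\eta)L^{-1}dL\bigr)$.
\end{proof}

\section{Deformed instanton moduli spaces}

Fix $k,r\geq1$, numbers $\mu_0\le\dots\le\mu_{r+1}$, and quadratic polynomials $c_L$, $c_R$ satisfying $c^\dagger=-c/\zeta^2$. The bow data form a flat hyperk\"ahler space, with the $L^2$ metric, and consist of the following pairs $(X,Y)$:
\begin{itemize}\itemsep=0pt
\item $(\alpha,\beta)=(T_0+\ii T_1,T_2+\ii T_3)$, where the $T_j(t)$ are $\mathfrak u(k)$-valued functions on the intervals $[\mu_i,\mu_{i+1}]$;
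\item a column and a row $(I_i,J_i)$ for each $i=1,\dots,r$;
\item two $k\times k$ matrices $(A,B)$.
\end{itemize}
From now on the letters of each pair stand for the linear polynomials $X-Y^\ast\zeta$ and $Y+X^\ast\zeta$, and $T=\beta+\zeta\alpha$. The moment map equations for the $U(k)$-valued gauge group are
\[
\dot T=[T,\alpha],\qquad T(\mu_i^-)-T(\mu_i^+)=I_iJ_i,\qquad T(\mu_0)=BA+c_L,\qquad T(\mu_{r+1})=AB+c_R .
\]
Here $\mu_i^-$ and $\mu_i^+$ refer to the intervals on the left and on the right of $\mu_i$. On an interval of length zero, $T$ is defined by these matching conditions. Translating $T_1,T_2,T_3$ by scalars on the first and last intervals is an isometry, and brings the equations to the form which we shall use:
\begin{equation}\label{bow}
\dot T=[T,\alpha],\qquad T(\mu_i^-)-T(\mu_i^+)=I_iJ_i+c_i,\qquad T(\mu_0)=BA,\qquad T(\mu_{r+1})=AB .
\end{equation}
Here $c_1=-c_L$, $c_r=c_R$ and the other $c_i$ vanish, except that $c_1=c_R-c_L$ if $r=1$.

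Let $\sM$ be the space of solutions with trivial stabiliser, modulo gauge. We use the following consequence of the hyperk\"ahler quotient construction \cite{HKLR,Kro,Che}. The space $\sM$ is a hyperk\"ahler manifold of real dimension $4n$, $n=kr$, and its complex-symplectic forms $\Omega(\zeta)=(\omega_2+\ii\omega_3)+2\ii\omega_1\zeta+(\omega_2-\ii\omega_3)\zeta^2$ are given, on any local family of solutions, by
\begin{equation}\label{Omega}
\Omega(\zeta)=\int\tr(dT\wedge d\alpha)\,dt+\sum_i dJ_i\wedge dI_i+\tr(dB\wedge dA).
\end{equation}
Differentials on $\sM$ are always taken with $\zeta$ fixed.

\subsection{Spectral curves}

By \eqref{bow}, $\det(\eta-T)=0$ defines a real spectral curve $S_i$ for each interval $[\mu_i,\mu_{i+1}]$, and $S_0=S_r$. This last curve is called $S_c$ in \cite{BBC}. It meets the line $\eta=0$ in $\Delta_A+\Delta_B$, where $\Delta_A$ and $\Delta_B$ lie over the zeros of $\det A$ and $\det B$. At each $\mu_i$ we have nodes $p\in S_i$, $p'\in S_{i-1}$.

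Call a value of $\zeta$ \emph{regular} if every $S_i$ has $k$ distinct points $\eta_{i1},\dots,\eta_{ik}$ over it, none of which belongs to a node or to $\Delta_A+\Delta_B$. Call a point of $\sM$ \emph{generic} if
\begin{enumerate}\itemsep=0pt
\item[(a)] all nodes are transversal and $\Delta_A+\Delta_B$ consists of distinct points;
\item[(b)] $\zeta=0$ is regular.
\end{enumerate}
Condition (a) is the genericity assumption of \cite[Section~3.2]{BBC}. Given (a), condition (b) can be achieved by a rotation of $\mathbb{P}^1$. We show in Section~\ref{dense} that both hold on an open dense set.

For $i<r$, the $i$-th \emph{segment} of the bow is $[\mu_i,\mu_{i+1}]$, and we put $i'=i+1$. The $r$-th segment is $[\mu_r,\mu_{r+1}]$ followed by $[\mu_0,\mu_1]$, and $r'=1$. Their lengths are
\[
\ell_i=\mu_{i+1}-\mu_i\quad(1\le i<r),\qquad \ell_r=\mu_{r+1}-\mu_r+\mu_1-\mu_0 .
\]
Given a point of $S_i$, take corresponding right and left eigenvectors $\psi$, $\phi$ of $T(\mu_i^+)$ and transport them along the $i$-th segment by
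\[
\dot\psi=-\alpha\psi,\qquad\dot\phi=\phi\alpha,\qquad \psi(\mu_0)=B\psi(\mu_{r+1}),\qquad\phi(\mu_0)=\phi(\mu_{r+1})A .
\]
By \eqref{bow} they continue to satisfy the eigenvector equations. Define
\begin{equation}\label{h}
f_i=\frac{J_{i'}\psi(\mu_{i'}^-)}{J_i\psi(\mu_i^+)},\qquad
\tilde f_i=\frac{\phi(\mu_{i'}^-)I_{i'}}{\phi(\mu_i^+)I_i},\qquad h_i=f_i/\tilde f_i .
\end{equation}
These functions depend neither on the gauge nor on the scaling of $\psi$ and $\phi$.

\begin{Proposition}\label{divisor}
At a generic point, $h_i$ satisfies the assumptions of Section~$\ref{curves}$ with $\ell=\ell_i$, and on the disjoint union of $S_1,\dots,S_r$ we have
\begin{equation}\label{div}
\sum_{i=1}^r(h_i)=\sum_{\rm nodes}\epsilon\,(p-p')+\Delta_B-\Delta_A .
\end{equation}
\end{Proposition}

\begin{proof}
The function $h_i$ is the value of $\phi I/J\psi$ at the start of the segment divided by its value at the end. Transport along an interval is invertible, so Proposition~\ref{nodes} accounts for all zeros and poles except those caused by $A$ and $B$. At the points of $\Delta_A+\Delta_B$, $\eta$ is a local coordinate on $S_r$. Near $\Delta_B$ the matrix $A$ is invertible and $B\psi=\eta A^{-1}\psi$, which contributes a simple zero. Near $\Delta_A$ the matrix $B$ is invertible and $\phi A=\eta\phi B^{-1}$, which contributes a simple pole.

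Each pair $(X,Y)$ satisfies $X^\dagger=Y/\zeta$ and $Y^\dagger=-X/\zeta$, whence $T^\dagger=-T/\zeta^2$ and $\alpha^\dagger=T/\zeta-\alpha$. Therefore $e^{t\eta/\zeta}\psi^\dagger$ is a left eigenvector solving $\dot\phi=\phi\alpha$. This gives $f_i^\dagger=e^{-\ell_i\eta/\zeta}\tilde f_i$, with an extra factor $-1/\zeta$ from $B^\dagger$ when $i=r$. Multiplying this equation by its image under $\dagger$ yields \eqref{real}.
\end{proof}

\subsection{Complex-symplectic structures}

Coordinates of the following kind are familiar for monopoles \cite{AH}, and related ones for bow varieties appear in \cite{NT}. Write $h_{ib}=h_i(\zeta,\eta_{ib})$, and similarly $f_{ib}$, $\tilde f_{ib}$.

\begin{Proposition}\label{Darboux}
Wherever $\zeta\in\oC$ is regular, $\displaystyle\Omega(\zeta)=\frac12\sum_{i,b}d\log h_{ib}\wedge d\eta_{ib}$.
\end{Proposition}

\begin{proof}
On each interval choose an invertible solution of $\dot\Psi=-\alpha\Psi$ and put $\lambda=\tr(\Psi^{-1}T\,d\Psi)$. Since $\Psi^{-1}T\Psi$ does not depend on $t$ and $\partial_t(\Psi^{-1}d\Psi)=-\Psi^{-1}(d\alpha)\Psi$, we have $\tr(T\,d\alpha)=-\dot\lambda$. Hence \eqref{Omega} becomes
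\begin{equation}\label{sum}
\Omega(\zeta)=d(\theta_0+\theta_1+\dots+\theta_r),\qquad\theta_0=\lambda(\mu_0)-\lambda(\mu_{r+1})-\tr(A\,dB),
\end{equation}
where $\theta_i$, $i\ge1$, is the form \eqref{theta} at $\mu_i$.

Now let the columns of $\Psi$ be the transported eigenvectors. Then $\Psi(\mu_0)=B\Psi(\mu_{r+1})$, which gives $\theta_0=0$. Apply Proposition~\ref{local} to the other terms. The forms $\tau$ from the two ends of each segment cancel, and we are left with $\Omega=\sum d\log f_{ib}\wedge d\eta_{ib}$.

This computation used only \eqref{bow} and \eqref{Omega} at one value of $\zeta$. The substitution
\[
(T,\alpha,I,J,A,B)\mapsto(T^{\rm T},-\alpha^{\rm T},J^{\rm T},I^{\rm T},B^{\rm T},A^{\rm T})
\]
preserves \eqref{bow}, changes the sign of \eqref{Omega}, and turns $f_i$ into $\tilde f_i$. So also $\Omega=-\sum d\log\tilde f_{ib}\wedge d\eta_{ib}$, and we take the average.
\end{proof}

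\subsection{Generalised Legendre transform}

Let $W$ be the real vector space of $r$-tuples of real spectral curves. For $\nu=(i,j)$ put $k_\nu=j$, and let $w_\nu(\zeta)=\sum_{a=0}^{2k_\nu}w_{\nu a}\zeta^a$ be the coefficient of $\eta^{k-j}$ in the polynomial $P_i$ defining $S_i$.

Fix a generic point $m\in\sM$, with curves $w(m)\in W$. Let $\gamma_i$ and $\chi_i$ be associated to $h_i$ as in Section~\ref{curves}, and let $\gamma=\sum\gamma_i$. By \eqref{div}, $\gamma$ passes from $S_{i-1}$ to $S_i$ at the nodes with $\epsilon=-1$, and back at those with $\epsilon=1$. These are the divisors $D_{i-1,i}$ and $D_{i,i-1}$ of \cite{BBC}. It leaves $S_r$ at $\Delta_B$ and returns at $\Delta_A$; in between it may be closed up along the line $\eta=0$, which contributes nothing. Since the curves are glued with the shifts $c_i$, the integral over $\gamma$ is defined as follows (see Remark~\ref{shift}):
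\begin{equation}\label{oint}
\oint_\gamma\frac{\eta}{2\zeta^2}\,d\zeta=\sum_{i=1}^r\int_{\gamma_i}\frac{\eta}{2\zeta^2}\,d\zeta+\sum_{i=1}^r\ \sum_{\text{nodes at }\mu_i}\epsilon\,\re\int_1^{\zeta(p)}\frac{c_i}{2\zeta^2}\,d\zeta .
\end{equation}

This extends to all $w\in W$ near $w(m)$. Indeed, by (a) the points in \eqref{div} move smoothly with $w$. We deform $\gamma$ slightly outside small discs around these points, and complete it inside the discs so that its boundary remains the right-hand side of \eqref{div}. By Cauchy's theorem the choices do not matter. We obtain a function on a neighbourhood of $w(m)$, real because $\sigma_\ast\gamma=-\gamma$:
\begin{equation}\label{F}
F=\oint_\gamma\frac{\eta}{2\zeta^2}\,d\zeta-\frac1{2\pi\ii}\sum_{i=1}^r\ell_i\oint_{\tilde0_i}\frac{\eta^2}{2\zeta^3}\,d\zeta .
\end{equation}
Here $\tilde0_i$ consists of small circles around the points of $S_i$ over $\zeta=0$.

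\begin{Theorem}[{cf.\ \cite[Section~3.3]{BBC}}]\label{main}
Near every generic point $m$, the metric of $\sM$ is the generalised Legendre transform of $F$. That is, there are local coordinates $z_\nu$, $u_\nu$, holomorphic for the complex structure $\zeta=0$ and with $\omega_2+\ii\omega_3=\sum du_\nu\wedge dz_\nu$, such that:
\begin{enumerate}\itemsep=0pt
\item[$(i)$] the spectral curves satisfy
\[
w_{\nu0}=z_\nu,\qquad F_{w_{\nu1}}=\begin{cases}u_\nu&\text{if }k_\nu\ge2,\\ u_\nu+\bar u_\nu&\text{if }k_\nu=1,\end{cases}\qquad F_{w_{\nu a}}=0\quad\text{for }2\le a\le2k_\nu-2;
\]
\item[$(ii)$] $K=F-2\re\sum u_\nu w_{\nu1}$ is a K\"ahler potential: $\omega_1=\frac\ii2\partial\bar\partial K$;
\item[$(iii)$] near $w(m)$, the equations in $(i)$ determine $w$ uniquely as a function of $(z,u)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Vary \eqref{oint} using \eqref{vary} and take real parts. The boundary terms vanish on $\Delta_A+\Delta_B$, where $\eta=0$. At a node they add up to $-\epsilon\,c_i\,\delta\zeta/2\zeta^2$, which is cancelled by the second sum. Thus, at every $w$ near $w(m)$,
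\begin{equation}\label{dF0}
\delta F=\sum_i\Bigl(\frac12\int_{\gamma_i}\kappa-\ell_i\,\delta\Res_0\frac{\eta^2}{2\zeta^3}\,d\zeta\Bigr).
\end{equation}
For small $\zeta$ and $\nu=(i,j)$, define $U_\nu$, $u_\nu$ and $v_\nu$ by
\begin{equation}\label{U}
U_\nu(\zeta)=-\sum_b\frac{\chi_i(\zeta,\eta_{ib})\,\eta_{ib}^{k-j}}{\partial_\eta P_i(\zeta,\eta_{ib})}=u_\nu+v_\nu\zeta+\cdots,
\end{equation}
so that $\sum_{i,b}\chi_i(\zeta,\eta_{ib})\,\delta\eta_{ib}=\sum_\nu U_\nu\,\delta w_\nu$. Proposition~\ref{residue} turns \eqref{dF0} at $w(m)$ into
\begin{equation}\label{dF}
\delta F=2\re\sum_\nu(u_\nu\,\delta w_{\nu1}+v_\nu\,\delta w_{\nu0})\qquad\text{for all }\delta w\in W .
\end{equation}
At nearby points of $\sM$, use regular values close to those chosen at $m$. The resulting contours are deformations of $\gamma$ of the kind used to define $F$, and the $\chi_i$ vary smoothly near $\zeta=0$. So $u_\nu$, $v_\nu$ are smooth functions and \eqref{dF} holds at all points of $\sM$ near $m$. With $z_\nu=w_{\nu0}$, this proves $(i)$.

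By Proposition~\ref{Darboux}, $\Omega(\zeta)=\sum dU_\nu\wedge dw_\nu$ for small $\zeta$. The first two Taylor coefficients are
\[
\omega_2+\ii\omega_3=\sum du_\nu\wedge dz_\nu,\qquad 2\ii\omega_1=\sum(du_\nu\wedge dw_{\nu1}+dv_\nu\wedge dz_\nu).
\]
As $\omega_2+\ii\omega_3$ is a nondegenerate $(2,0)$-form, the $2n$ forms $du_\nu$, $dz_\nu$ are a basis of the $(1,0)$-forms. Hence $z$, $u$ are holomorphic coordinates. By \eqref{dF}, $\partial K=\sum(v_\nu\,dz_\nu-w_{\nu1}\,du_\nu)$. Therefore $\bar\partial\partial K=d\,\partial K=2\ii\omega_1$, which is $(ii)$.

For $(iii)$, regard the Hessian $H$ of $F$ at $w(m)$ as a bilinear form on $W\otimes\oC$, the space of tuples $q=(q_\nu(\zeta))$ with $\deg q_\nu\le2k_\nu$. Let $W'$ be the subspace where $q_{\nu0}=q_{\nu,2k_\nu}=0$ for all $\nu$. By the inverse function theorem it suffices to show that $H$ is nondegenerate on $W'$.

We first note the usual symmetry of such contour integrals:
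\begin{equation}\label{Hankel}
H(q/\zeta,q')=H(q,q'/\zeta)\qquad\text{for }q,q'\in W'.
\end{equation}
Indeed, differentiating \eqref{dF0} at fixed $\zeta$ produces integrals, residues and boundary terms, and all of them involve $q$, $q'$ only through the products $q_\nu(\zeta)q'_{\nu'}(\zeta)$. This computation requires the ends of $\gamma$ to be unramified over $\mathbb{P}^1$. That holds for a dense set of $w$, since the multiple roots of $P_i(\zeta_0,\cdot)$ at any given $\zeta_0$ can be split while keeping every root as a root. So \eqref{Hankel} holds everywhere by continuity.

Now let $q\in W'$ satisfy $H(q,W')=0$. Evaluate the complexification of \eqref{dF} on $q$ and differentiate along $\sM$:
\[
H(q,dw)=\sum_\nu\bigl(q_{\nu1}\,du_\nu-(-1)^{k_\nu}q_{\nu,2k_\nu-1}\,d\bar u_\nu\bigr).
\]
Since $H(q,W')=0$, the left-hand side is a combination of the $dz_\nu$ and $d\bar z_\nu$. The forms $dz,d\bar z,du,d\bar u$ are independent, so all coefficients on both sides vanish. Hence $q/\zeta\in W'$ and $H(q,\cdot)=0$. By \eqref{Hankel}, $H(q/\zeta,W')=0$. Repeating the argument shows that $q$ is divisible by every power of $\zeta$, so $q=0$.
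\end{proof}

\begin{Remark}\label{shift}
The second sum in \eqref{oint} vanishes if $c_L=c_R=0$. It is not displayed in \cite{BBC}, but it is what closing the contour in $\oT$ amounts to. For smooth $S_r$, split $\gamma_r$ into three chains whose boundaries come from $\mu_1^-$, from $\mu_r^+$ and from $\Delta_B-\Delta_A$. Translate the first two by $c_L$ and $c_R$, back to the spectral curves of the original equations. Then $\gamma$ becomes a cycle in $\oT$, and \eqref{oint} is the integral over this cycle, up to a constant. The sum cannot be dropped. For $k=1$, $r=2$, $c_L=0$ and $c_R=a\zeta$ it equals $a\log|I_2(0)/J_2(0)|$, and omitting it would add a dipole term to the Gibbons--Hawking potential.
\end{Remark}

\section{Generic points}\label{dense}

The density of generic points follows from the nondegeneracy of $\Omega(\zeta)$. The first step below adapts the standard proof that the Steinberg variety is isotropic (cf.\ \cite[Section~3.3]{CG}).

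\begin{Proposition}\label{generic}
If $r\ge2$ or $c_1(0)\ne0$, the generic points form an open dense subset of $\sM$.
\end{Proposition}

\begin{proof}
Openness is clear. We start with any nonempty open set and \emph{shrink} it, that is, pass to a nonempty open subset, finitely many times. By semicontinuity, shrinking makes ranks, multiplicities of roots and orders of vanishing constant, and so makes the choices below smooth.

\emph{Condition} (b). Fix any $\zeta\in\oC$, and choose $\Psi$ in \eqref{sum} so that $\Psi^{-1}T\Psi$ is upper triangular on each interval. Gaussian elimination gives $\Psi(\mu_i^+)^{-1}\Psi(\mu_i^-)=Q_+^{-1}\pi Q_-$, with $Q_\pm$ upper triangular and $\pi$ a permutation matrix. The change of basis $g=Q_+\Psi(\mu_i^+)^{-1}$ turns the two frames into $Q_+$ and $\pi Q_-$. By rescaling the rows of $Q_\pm$, we can arrange that it also turns $J_i$ into a constant row of zeros and ones. By \eqref{gauge}, up to a closed form,
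\[
\theta_i=\sum_b\eta_b^+\,d\log(Q_+)_{bb}-\sum_b\eta_b^-\,d\log(Q_-)_{bb},
\]
where $\eta_b^\pm$ are the eigenvalues of $T(\mu_i^\pm)$. The form $\theta_0$ has the same shape. Indeed, by \eqref{bow} it is invariant under changes of basis at $\mu_0$ and $\mu_{r+1}$, and elimination applied to $\Psi(\mu_0)^{-1}B\Psi(\mu_{r+1})$ makes both frames triangular and $B$ constant.

Hence $\Omega(\zeta)=\sum d\eta_{ib}\wedge\xi_{ib}$ for some $1$-forms $\xi_{ib}$, where the $n$ eigenvalues $\eta_{ib}$ are listed with multiplicity. Since $\Omega^n\wedge\overline\Omega{}^n\ne0$, these eigenvalues define a submersion to $\oC^n$. Taking $\zeta=0$ and shrinking, we obtain (b). If $r=1$, we can likewise assume that $S_1$ has $k$ distinct points over each zero of $c_1$. The nodes over these zeros are then transversal, because the zeros are simple. At every other node, $p$ and $p'$ are different points of the disjoint union of the curves.

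\emph{Condition} (a). The irregular values of $\zeta$ are now the zeros of a nonzero polynomial, a product of discriminants and resultants. After shrinking they are smooth functions on our open set. Let $\zeta_0$ be one of them, and put $x=\zeta-\zeta_0$. The $\eta_{ib}$ are convergent Puiseux series in $x$, with coefficients which are smooth on $\sM$ by Cauchy's formula. By \eqref{h}, the $h_{ib}$ are quotients of such series. Any such series $y$ of constant order satisfies
\begin{equation}\label{log}
d\log y=O(1/x)\,d\zeta_0+O(1)\qquad\text{as }x\to0 .
\end{equation}
Let $y_1,\dots,y_n$ be functions of the form $\eta_{ib}$, $\eta_{ib}-\eta_{ie}$ or $\eta_{ib}+c_i-\eta_{i-1,e}$, whose linear parts are independent. By Proposition~\ref{Darboux} and \eqref{log},
\[
\Omega(\zeta)^n={\rm const}\cdot y_1\cdots y_n\bigwedge_{i,b}d\log h_{ib}\wedge\bigwedge_j d\log y_j=O(y_1\cdots y_n/x),
\]
because $d\zeta_0$ can occur only once in a wedge product. But $\Omega(\zeta_0)^n\ne0$. So the orders in $x$ of the $y_j$ add up to at most $1$. The same bound holds for any smaller independent family, since orders are nonnegative.

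Consider a node over $\zeta_0$ with $p\ne p'$, and translate $S_i$ by $c_i$. Suppose that $N$ sheets of one curve and $N'\le N$ sheets of the other pass through the node, and let $\eta'$ be one of the latter. These sheets are roots of Weierstrass polynomials of degree at most $N$, so any two differ by $O(x^{1/N})$. The $N$ differences between $\eta'$ and the sheets of the first curve therefore have total order at least $1$. If $N'>1$, adding the difference between $\eta'$ and another sheet of its own curve would violate the bound. So $N'=1$. The total order is then the intersection multiplicity, and it equals $1$. The same argument with $\eta'=0$ shows that $S_r$ meets the line $\eta=0$ transversally.
\end{proof}

\begin{Remark}
Suppose that $r=1$ and $c_1(0)=0$. If $c_1\equiv0$, the two curves at $\mu_1$ coincide, and no point is generic, either here or in \cite{BBC}. Otherwise a rotation of $\mathbb{P}^1$ brings us to the case already treated, but one can also keep the given complex structure. The nodes over $0$ and $\infty$ have $p=p'$ and cancel in \eqref{div}, so we omit them from (b) and from \eqref{oint}. The function $h_1$ still has no zeros or poles near $\zeta=0$, and by Cauchy's formula it depends smoothly on the point of $\sM$ there. Proposition~\ref{Darboux} extends to $\zeta=0$ by continuity, and the proof of Theorem~\ref{main} is unchanged. So is that of Proposition~\ref{generic}, once its first step is applied also at one nonzero value of $\zeta$.
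\end{Remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AH} Atiyah M., Hitchin N., \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{Beau} Beauville A., Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables, \emph{Acta Math.} \textbf{164} (1990), 211--235.

\bibitem{Bie} Bielawski R., Line bundles on spectral curves and the generalised Legendre transform construction of hyperk\"ahler metrics, \emph{J. Geom. Phys.} \textbf{59} (2009), 374--390, arXiv:0806.0510.

\bibitem{BBC} Bielawski R., Borchard Y., Cherkis S.A., Deformations of instanton metrics, \emph{SIGMA} \textbf{19} (2023), 041, 11~pages, arXiv:2208.14936.

\bibitem{Che} Cherkis S.A., Instantons on gravitons, \emph{Comm. Math. Phys.} \textbf{306} (2011), 449--483, arXiv:1007.0044.

\bibitem{CG} Chriss N., Ginzburg V., \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

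\bibitem{Don} Donaldson S.K., Nahm's equations and the classification of monopoles, \emph{Comm. Math. Phys.} \textbf{96} (1984), 387--407.

\bibitem{ES} Ercolani N., Sinha A., Monopoles and Baker functions, \emph{Comm. Math. Phys.} \textbf{125} (1989), 385--416.

\bibitem{HKLR} Hitchin N.J., Karlhede A., Lindstr\"om U., Ro\v{c}ek M., Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} \textbf{108} (1987), 535--589.

\bibitem{Hou} Houghton C.J., On the generalized Legendre transform and monopole metrics, arXiv:hep-th/9910212.

\bibitem{Hurt} Hurtubise J., The classification of monopoles for the classical groups, \emph{Comm. Math. Phys.} \textbf{120} (1989), 613--641.

\bibitem{HM} Hurtubise J., Murray M.K., On the construction of monopoles for the classical groups, \emph{Comm. Math. Phys.} \textbf{122} (1989), 35--89.

\bibitem{IR} Ivanov I.T., Ro\v{c}ek M., Supersymmetric $\sigma$-models, twistors, and the Atiyah--Hitchin metric, \emph{Comm. Math. Phys.} \textbf{182} (1996), 291--302, arXiv:hep-th/9512075.

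\bibitem{Kro} Kronheimer P.B., A hyperk\"ahler structure on the cotangent bundle of a complex Lie group, arXiv:math/0409253.

\bibitem{LR} Lindstr\"om U., Ro\v{c}ek M., New hyperk\"ahler metrics and new supermultiplets, \emph{Comm. Math. Phys.} \textbf{115} (1988), 21--29.

\bibitem{NT} Nakajima H., Takayama Y., Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type~$A$, \emph{Selecta Math. (N.S.)} \textbf{23} (2017), 2553--2633, arXiv:1606.02002.

\end{thebibliography}

\end{document}
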